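# Tight query bounds for estimating the trace of quantum state powers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many queries to a state-preparation circuit are needed to estimate $\operatorname{tr}(\rho^q)$, or equivalently the Tsallis entropy $\mathrm S_q(\rho)$. Liu and Wang (SODA 2025) gave the first dimension-independent estimator for non-integer $q>1$, and work in 2026 determined the additive-error complexity for constant $q$ up to polylogarithmic factors. We prove the following.

- For every constant $q>1$, additive error $\epsilon$ costs $\Theta(1/\epsilon^{\max\{1,1/(q-1)\}})$ queries, with no logarithmic gap.
- For an $n$-qubit state and $q=1+\delta$, estimating $\mathrm S_q(\rho)$ to constant error costs $2^{\Theta(\min\{n,\,\delta^{-1}\log\delta^{-1}\})}$ queries. The $\mathsf{BQP}$ containment extends from $q\ge 1+\Omega(1)$ to $q\ge1+\Omega(\log\log n/\log n)$, and no black-box algorithm extends it further.
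- For rank-$r$ states, small constant relative error costs $\widetilde\Theta(r^{2/3})$ queries when $q=2$, and $\widetilde\Theta(r)$ queries for every other $q>1$. This closes a polynomial gap at every integer order $q\ge2$.

The lower bounds come from an adversary operator built on Young diagrams. Several of them exceed what sample-to-query lifting can give.

## 1 Introduction

Quantum state testing asks what can be learned about the output of a quantum device at a cost far below that of tomography. Among its basic targets are the traces $\operatorname{tr}(\rho^q)$, which determine the Tsallis and Rényi entropies
$$\mathrm S_q(\rho)=\frac{1-\operatorname{tr}(\rho^q)}{q-1}\qquad\text{and}\qquad \mathrm S^{\mathrm R}_q(\rho)=\frac{\ln\operatorname{tr}(\rho^q)}{1-q}.$$
The first calls for an additive estimate of the trace and the second for a relative one. Both tend to the von Neumann entropy $\mathrm S(\rho)$ as $q\to1$.

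Liu and Wang [LW25] achieved additive error $\epsilon$ with $O(1/\epsilon^{1+1/(q-1)})$ queries for constant $q>1$. They also studied $\mathrm{TsallisQED}_q$, the problem of deciding the sign of $\mathrm S_q(\rho_0)-\mathrm S_q(\rho_1)$ for two efficiently preparable $n$-qubit states, promised that its magnitude is at least $0.001$. They showed that it is $\mathsf{BQP}$-complete for $1+\Omega(1)\le q\le2$ and $\mathsf{QSZK}$-hard for $1\le q\le1+\frac1{n-1}$.

Huang, Li, Zhang, Wu, and Zhang [HLZ+26] later reduced the query cost to $\widetilde O(1/\epsilon^{\max\{1,1/(q-1)\}})$. Wang [Wan26] proved a nearly matching lower bound for $1<q<2$. His proof uses sample-to-query lifting [WZ25, TWZ25], which turns a sample lower bound $S$ into a query lower bound $\Omega(\sqrt S)$. These results leave three questions:

(a) Are the remaining logarithmic factors inherent?

(b) Where, between $q=1+\frac1{n-1}$ and $q=1+\Omega(1)$, does the problem become easy?

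(c) For relative error, integer orders need polynomially fewer samples than non-integer orders [AISW20, Wan26]. Do they also need fewer queries?

### 1.1 Main results

Our first result answers Question (a).

**Theorem 1.1** (Optimal additive-error estimation). *For every constant $q>1$, the query complexity of estimating $\operatorname{tr}(\rho^q)$ or $\mathrm S_q(\rho)$ to additive error $\epsilon$, for states of unrestricted dimension, is*
$$\Theta\big(1/\epsilon^{\max\{1,\,1/(q-1)\}}\big).$$

Our second result answers Question (b) in the query model.

**Theorem 1.2** (Location of the phase transition). *Fix $\epsilon\in(0,1)$. Let $q=1+\delta$ with $0<\delta\le1/2$, and let $h=\min\{n,\delta^{-1}\log_2\delta^{-1}\}$. For sufficiently large $h$, the query complexity of estimating $\mathrm S_q(\rho)$ to additive error $\epsilon$ on $n$-qubit states is $2^{\Theta(h)}$. In particular, $\operatorname{poly}(n)$ queries suffice if and only if $\delta=\Omega(\log\log n/\log n)$.*

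*Moreover, $\mathrm{TsallisQED}_q$ is in $\mathsf{BQP}$ for every efficiently computable $q(n)$ with $1+\Omega(\log\log n/\log n)\le q\le2$.*

Since $\mathsf{BQP}$-hardness holds for all $q\in[1,2]$ [LW25, Theorem 1.2], the problem is $\mathsf{BQP}$-complete throughout this larger range.

For Question (c), purity is the only order with a polynomial saving.

**Theorem 1.3** (Relative-error estimation). *Fix $q>1$ and a sufficiently small constant $\epsilon>0$. Consider estimating $\operatorname{tr}(\rho^q)$ to relative error $\epsilon$ for states of rank at most $r$.*

1. *If $q=2$, then $\widetilde O(r^{2/3})$ queries suffice and $\Omega(r^{2/3})$ are necessary.*
2. *If $q\ne2$, then $\Omega(r)$ queries are necessary. The same holds for estimating $\mathrm S(\rho)$ to additive error $\epsilon$.*

The second item matches the $\widetilde O(r)$ algorithms of [WZL24, WGL+24]. Table 1 compares our bounds with earlier ones.

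| Task | Prior upper bound | Prior lower bound | This work |
|---|---|---|---|
| Additive, $1<q<2$ | $\widetilde O(\epsilon^{-1/(q-1)})$ [HLZ+26] | $\widetilde\Omega(\epsilon^{-1/(q-1)})$ [Wan26] | $\Theta(\epsilon^{-1/(q-1)})$ |
| Additive, non-integer $q>2$ | $\widetilde O(1/\epsilon)$ [HLZ+26] | $\Omega(1/\epsilon)$, see [HLZ+26] | $\Theta(1/\epsilon)$ |
| Relative, $q=2$ | $O(r)$ [EAO+02, BHMT02] | $\Omega(r^{1/2})$ [AISW20, CWZ25] | $\widetilde O(r^{2/3})$, $\Omega(r^{2/3})$ |
| Relative, integer $q\ge3$ | $\widetilde O(r)$ [WZL24] | $\Omega(r^{1-1/q})$ [AISW20, CWZ25] | $\Omega(r)$ |
| Relative, non-integer $q>1$ | $\widetilde O(r)$ [WZL24] | $\widetilde\Omega(r)$ [Wan26] | $\Omega(r)$ |
| Von Neumann entropy | $\widetilde O(r)$ [WGL+24] | $\Omega(r/\log r)$ [Wan26] | $\Omega(r)$ |

*Table 1: Query complexities. The last four rows are for constant error.*

All our new lower bounds follow from one statement.

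**Theorem 1.4** (Hardness of distinguishing spectra). *Let $N\ge1$ be an integer, and let $\rho_0,\rho_1$ be states on $\mathbb C^d$ with*
$$\|\rho_0\|,\|\rho_1\|\le\frac1{40N}\qquad\text{and}\qquad|\operatorname{tr}(\rho_0^2)-\operatorname{tr}(\rho_1^2)|\le N^{-3/2}.$$
*Deciding whether an unknown state has the spectrum of $\rho_0$ or that of $\rho_1$ requires at least $N/200$ queries.*

Lifting cannot yield this theorem. At constant error, the sample complexity is $\Theta(d^{2-2/q})$ for integer-order Rényi entropy [AISW20] and $\Theta(d^2/\log^2d)$ for von Neumann entropy [CGW26, Wan26]. Lifting therefore stops at $d^{1-1/q}$ and $d/\log d$.

### 1.2 Proof techniques: Chebyshev blocks and shared reflections

The estimator of [LW25] approximates $x^{q-1}$ by one polynomial and pays its full degree in every round of amplitude estimation. Multi-level estimators [CGL+26, HLZ+26] treat each scale of eigenvalues separately, but incur logarithmic factors in separating the scales.

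We keep the multi-level idea and split the *Chebyshev series* instead of the spectrum, in the manner of multilevel Monte Carlo [Gil08]. The block of degree about $2^j$ has magnitude $O(2^{-j(q-1)})$ on all of $[-1,1]$. No eigenvalue test is needed, and the costs decay geometrically away from one dominant level.

For purity, we prepare $k$ copies of the purification once. Reflecting about their tensor product then takes only $\widetilde O(\sqrt k)$ queries. Estimating the average of all pairwise swaps costs $\widetilde O(k+r/\sqrt k)$ in total, a trade-off like that of quantum collision finding [BHT98].

### 1.3 Proof techniques: an adversary on Young diagrams

We randomize both Schmidt bases of the purification. Degree-$k$ polynomials in its amplitudes then decompose according to Young diagrams $\lambda$ with $k$ boxes. Multiplying by one more amplitude adds a box, producing $\mu$ with probability $s_\mu(\rho)/s_\lambda(\rho)$, where $s_\lambda$ is the Schur polynomial. Our adversary operator identifies the polynomials for $\rho_0$ with those for $\rho_1$, using a weight that decreases as $\lambda$ grows.

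Three estimates control the effect of a query.

1. For diagrams with at most $1/(40\|\rho\|)$ boxes, the transition probabilities depend on $\rho$, to first order, only through its purity (Theorem 4.1).
2. Inverse queries also involve conjugate amplitudes. These lead out of the polynomial subspace only with amplitude $O(\|\rho\|)$ (Theorem 4.2).
3. Long rows and columns reveal more about $\rho$, but they grow slowly. A potential that charges each box its squared content accounts for both effects (Lemma 4.5).

### 1.4 Discussion and open problems

(i) The lower bounds in Theorem 1.3 concern constant error. What is the optimal joint dependence on $r$ and $\epsilon$?

(ii) The lower bound in Theorem 1.2 is a black-box result. Is there a natural complexity class capturing $\mathrm{TsallisQED}_q$ when, for example, $q=1+1/\log^2n$?

(iii) Can the logarithmic factors in our purity estimator be removed?

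### 1.5 Related works

**Samples and hardness.** Sample bounds for $\operatorname{tr}(\rho^q)$ were improved in [CLW26]. Nearly quadratic sample lower bounds for spectral problems were proved in [Wan26, FOW26] by matching many moments, whereas Theorem 1.4 matches only the purity. The $\mathsf{BQP}$-hardness in [LW25] was extended to all positive orders in [Liu26].

**Adversary methods.** Our progress measure is the standard one [Amb02, HLŠ07], in its form for unitary oracles [Bel15]. Representation theory was used to construct adversaries in [AMRR11, BR20]. Related descriptions of purified random group oracles appear in [FLM+26]. What is new here is the adversary operator for spectra and the estimates needed to analyze it.

## 2 Preliminaries

We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_F$ for the operator, trace, and Frobenius norms, and $\langle A,B\rangle=\operatorname{tr}(A^\dagger B)$. Tildes hide factors polylogarithmic in $r$ and $1/\epsilon$.

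### 2.1 Input model and algorithmic toolkit

The input is a unitary $\mathcal O$ such that $\mathcal O|\bar0\rangle$ purifies $\rho$. A query applies $\mathcal O$ or $\mathcal O^\dagger$, possibly controlled. An algorithm must succeed with probability at least $2/3$ for every such unitary.

**Lemma 2.1** (Amplitude estimation [BHMT02, Theorem 12]). *Let $0\le Y\le I$ be a known observable and let $y=\langle\Psi|Y|\Psi\rangle$. One copy of $|\Psi\rangle$ and $O(M)$ controlled reflections about it give an estimate of $y$ with error at most $2\pi\sqrt y/M+\pi^2/M^2$, with probability at least $8/\pi^2$.*

The cited statement is for projectors. The version above follows by dilating $Y$ with one ancilla qubit.

**Lemma 2.2** (Estimating a polynomial). *Let $P$ be a real polynomial of degree at most $D$, where $D\ge1$, with $|P|\le B$ on $[-1,1]$. For $0<\eta\le B$ and $0<\zeta\le1/3$, one can estimate $\operatorname{tr}(\rho P(\rho))$ to error $\eta$, with failure probability at most $\zeta$, using $O(D(B/\eta)\log(1/\zeta))$ queries. The circuit can be constructed in time polynomial in this count and the number of qubits.*

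This is the subroutine of [LW25, Section 3.2]. It block-encodes $P(\rho)/(2B)$ [GSLW19, Lemma 25 and Theorem 31], applies amplitude estimation to a Hadamard test, and takes a median of repetitions.

### 2.2 Representation theory

Let $\mathcal H=\mathbb C^d$. We use the following standard facts [FH91, OV96].

**Unitary group.** The irreducible representations $(\pi_\kappa,Q_\kappa)$ of $\mathrm U(d)$ are indexed by non-increasing $\kappa\in\mathbb Z^d$. Their dimensions are
$$d_\kappa=\prod_{i<j}\frac{\kappa_i-\kappa_j+j-i}{j-i}.$$
Pieri's rule states that $Q_\kappa\otimes\mathcal H\cong\bigoplus_iQ_{\kappa+\mathbf e_i}$, where the sum is over non-increasing $\kappa+\mathbf e_i$. If $\lambda$ is a partition, meaning $\lambda_d\ge0$, then $\pi_\lambda$ extends polynomially to all matrices. The value $s_\lambda(\rho)=\operatorname{tr}\pi_\lambda(\rho)$ is positive when $\lambda$ has at most $\operatorname{rank}(\rho)$ rows.

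**Schur–Weyl duality.** We have $\mathcal H^{\otimes k}\cong\bigoplus_{\lambda\vdash k}P_\lambda\otimes Q_\lambda$ for $k\le d$. Here $P_\lambda$ is the irreducible representation of $S_k$, of dimension $f^\lambda$. Let $\Pi_\lambda$ project onto the $\lambda$ summand.

The permutations of tensor factors span $\mathcal A_k=\bigoplus_\lambda\operatorname{End}(P_\lambda)\otimes I\cong\mathbb C[S_k]$, and we regard $\mathcal A_k\subset\mathcal A_{k+1}$. The coefficient of the identity permutation in $A\in\mathcal A_k$ is the positive trace
$$\omega(A)=\frac1{k!}\sum_{\lambda\vdash k}f^\lambda\operatorname{tr}_{P_\lambda}(A).$$

**Branching.** An *edge* $e=(\lambda,\mu)$ adds one box to $\lambda\vdash k$. Its *content* $c_e$ is the column index of that box minus its row index. The restriction of $P_\mu$ to $S_k$ contains $P_\lambda$ exactly once for each edge $(\lambda,\mu)$. The *Plancherel transition probabilities* [Ker93] are
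$$p_e=\frac{f^\mu}{(k+1)f^\lambda}.$$

Write $t_i=(i\ \ k{+}1)$. The Jucys–Murphy element $\mathsf J_{k+1}=\sum_{i\le k}t_i$ acts as $c_e$ on $P_\lambda\subset P_\mu$. Young's orthonormal basis of $P_\mu$ is indexed by paths of edges from $\emptyset$ to $\mu$. For a path ending with $e',e$, we have $c_e\ne c_{e'}$, and the corresponding diagonal entry of $t_k$ is $1/(c_e-c_{e'})$.

## 3 Efficient quantum algorithms for estimating $\operatorname{tr}(\rho^q)$

Throughout this section, $\delta=q-1$.

### 3.1 Chebyshev tails of positive power functions

Let $T_l$ be the Chebyshev polynomials, and set
$$a_l=\frac4\pi\int_0^{\pi/2}\cos^\delta(\theta)\cos(2l\theta)\,d\theta.$$

**Lemma 3.1** (Uniform tail bound). *For every $\delta>0$, we have $|x|^\delta=a_0/2+\sum_{l\ge1}a_lT_{2l}(x)$ on $[-1,1]$. There is $C_\delta\ge1$ such that*
$$\sum_{l\ge m}|a_l|\le C_\delta m^{-\delta}\quad\text{for all }m\ge1.$$
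*If $\delta\le2$, we may take $C_\delta=1$.*

*Proof.* Integrating the derivative of $\cos^{\delta+1}(\theta)\sin((2l+1)\theta)$ over $[0,\pi/2]$ gives the recurrence also used in [LW25, Lemma 3.1]:
$$(l+1+\delta/2)\,a_{l+1}=(\delta/2-l)\,a_l.\tag{1}$$
Put $b_l=(l+\delta/2)|a_l|$ and $l_0=\lceil\delta/2\rceil$. For $l\ge l_0$, Equation (1) yields
$$b_l-b_{l+1}=\delta|a_l|,\qquad b_{l+1}=\frac{l-\delta/2}{l+\delta/2}\,b_l\le e^{-\delta/l}b_l\le\Big(\frac l{l+1}\Big)^\delta b_l.$$
Thus $\sum_{l\ge m}|a_l|\le b_m/\delta\le(b_{l_0}/\delta)(l_0/m)^\delta$ for $m\ge l_0$. Enlarging the constant covers $m<l_0$. If $\delta\le2$, then $l_0=1$ and $b_1=\delta a_0/2\le\delta$.

Finally, the series is the absolutely convergent Chebyshev series of the continuous function $|x|^\delta$, so it converges to that function. ∎

### 3.2 Additive-error estimation

> **Algorithm 1** (Estimating $\operatorname{tr}(\rho^q)$ to additive error $\epsilon\in(0,1)$).
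>
> 1. Let $J$ be the least integer with $C_\delta2^{-J\delta}\le\epsilon/2$.
> 2. For $0\le j<J$, let $F_j=\sum_{2^j\le l<2^{j+1}}a_lT_{2l}$. Set $\ell_j=J-j$ if $\delta\le1$, and $\ell_j=j+1$ otherwise.
> 3. Use Lemma 2.2 to obtain an estimate $y_j$ of $\operatorname{tr}(\rho F_j(\rho))$ with error $\epsilon/(4\ell_j^2)$ and failure probability $1/(6\ell_j^2)$.
> 4. Return $a_0/2+\sum_jy_j$.

**Theorem 3.2** (Trace estimation via Chebyshev blocks). *Algorithm 1 succeeds with probability at least $2/3$. For constant $q>2$, it uses $O(1/\epsilon)$ queries. For $1<q\le2$, it uses*
$$O\Big(\min\{J,(2-q)^{-1}\}^4\,(2/\epsilon)^{1/(q-1)}\Big)$$
*queries, with an absolute implied constant.*

*Proof.* By Lemma 3.1 and $\operatorname{tr}\rho=1$, the omitted tail contributes at most $\epsilon/2$. The estimation errors sum to at most $\pi^2\epsilon/24<\epsilon/2$. The failure probabilities sum to at most $\pi^2/36<1/3$.

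The block $F_j$ has degree below $2^{j+2}$ and is bounded by $C_\delta2^{-j\delta}$. This bound exceeds $\epsilon/2$, so Lemma 2.2 applies. The total cost is
$$O\Big(\frac{C_\delta}\epsilon\sum_{j<J}2^{j(1-\delta)}\ell_j^3\Big).$$
For $\delta>1$, the sum is bounded by a constant depending on $\delta$. For $\delta\le1$, it equals
$$2^{J(1-\delta)}\sum_{\ell=1}^J\ell^32^{-\ell(1-\delta)}=O\big(2^{J(1-\delta)}\min\{J,(1-\delta)^{-1}\}^4\big).$$
In this case $C_\delta=1$, and the choice of $J$ gives $2^{J(1-\delta)}/\epsilon\le2^{J-1}\le(2/\epsilon)^{1/\delta}$. ∎

For $q=2$, Lemma 2.2 with $P(x)=x$ already uses $O(1/\epsilon)$ queries.

### 3.3 Relative-error estimation of purity

Let $|\psi\rangle=\mathcal O|\bar0\rangle$.

**Lemma 3.3** (Reflecting about many copies). *The controlled reflection about $|\psi\rangle^{\otimes k}$ can be implemented to error $\xi$ with $O(\sqrt k\log(1/\xi))$ queries.*

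*Proof.* The projectors $I-|\psi\rangle\langle\psi|$ on the $k$ registers commute. Label their joint eigenspaces by $z\in\{0,1\}^k$. Given an index $i$ in superposition, two queries reflect register $i$ about $|\psi\rangle$. On the eigenspace labeled $z$, this is the phase oracle $|i\rangle\mapsto(-1)^{z_i}|i\rangle$.

Use Grover search [Gro96] to compute $\mathrm{OR}(z)$ coherently with error probability $O(\xi^2)$, apply the corresponding sign, and uncompute. The circuit is block diagonal in $z$, so the error bound also holds on superpositions. The eigenspace $z=0$ is spanned by $|\psi\rangle^{\otimes k}$. ∎

**Theorem 3.4** (Purity estimation). *For states of rank at most $r$, one can estimate $p=\operatorname{tr}(\rho^2)$ to relative error $\epsilon\in(0,1)$ with $\widetilde O((r/\epsilon)^{2/3}+r^{1/4}/\epsilon)$ queries.*

*Proof.* Suppose first that we know a bound $p\le b\le1$. We estimate $p$ to additive error $\epsilon b/8$.

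Take $k=\lceil(\epsilon b)^{-2/3}\rceil\ge2$. As in [BOW19], consider the average swap $X=\binom k2^{-1}\sum_{i<j}(i\ j)$ on the system registers of $|\psi\rangle^{\otimes k}$. Its mean is $p$. Sorting pairs of swaps by their overlap gives
$$\operatorname{Var}X=\frac{1+2(k-2)\operatorname{tr}(\rho^3)+\binom{k-2}2p^2}{\binom k2}-p^2\le\frac4{k^2}+\frac{4b^{3/2}}k=:v^2.$$
By Chebyshev's inequality, the median $x_0$ of logarithmically many measurements of $X$ is within $2v$ of $p$ with high probability. Then $Y=(X-x_0)/(3v)$ satisfies $\mathbb EY^2\le1$.

We now use the dyadic decomposition of [Mon15]. Let $M\geq 2$ be a power of two, and define
$$Y_{0,\pm}=|Y|\,\mathbf 1\{0<\pm Y\le1\},\qquad Y_{j,\pm}=2^{-j}|Y|\,\mathbf 1\{2^{j-1}<\pm Y\le2^j\}\quad(1\le j\le\log_2M).$$
These observables lie between $0$ and $I$ and satisfy $\mathbb EY_{j,\pm}\le4^{1-j}$. Lemma 2.1 therefore estimates each $2^j\mathbb EY_{j,\pm}$ to error $O(1/M)$. The part with $|Y|>M$ contributes at most $1/M$. We obtain $\mathbb EY$ to error $O(\log(M)/M)$, so $M=\widetilde O(1+v/(\epsilon b))$ suffices.

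Each use of Lemma 2.1 needs one preparation, costing $k$ queries, and $O(M)$ reflections. By Lemma 3.3, the total is
$$\widetilde O\Big(k+\frac{\sqrt k\,v}{\epsilon b}\Big)=\widetilde O\big((\epsilon b)^{-2/3}+b^{-1/4}/\epsilon\big).$$

To remove the assumption, start with $b=1$. If the estimate is at most $b/4$, then $p\le b/2$, so we halve $b$ and repeat. Otherwise $p\ge b/8$, and the estimate has relative error at most $\epsilon$.

Since $p\ge1/r$, we may abort if $b<1/r$, so there are $O(\log r)$ stages. Taking medians and choosing $\xi=\operatorname{poly}(\epsilon/r)$ keeps the total failure probability below $1/3$ at polylogarithmic cost. ∎

## 4 Properties of Schur–Weyl transitions

In this section, fix an integer $N\ge1$, put $\Lambda=1/(40N)$, and let $\rho$ be a diagonal state with $\|\rho\|\le\Lambda$. Its rank is at least $40N$. Hence, for $|\lambda|\le N$, we may define
$$u^\lambda=\frac{\pi_\lambda(\sqrt\rho)}{\sqrt{s_\lambda(\rho)}},\qquad\text{so that }\|u^\lambda\|_F=1.$$
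For an edge $e=(\lambda,\mu)$ with $|\mu|\le N$, define $R_e$ by
$$s_\mu(\rho)/s_\lambda(\rho)=p_eR_e.$$
For $k\le N$, let
$$\mathcal S_k=\{A\sqrt\rho^{\,\otimes k}:A\in\mathcal A_k\}=\bigoplus_{\lambda\vdash k}\operatorname{End}(P_\lambda)\otimes u^\lambda.$$

We prove the following two theorems.

**Theorem 4.1** (Purity determines transitions to first order). *For every edge $e$ leaving $\lambda\vdash k<N$,*
$$|R_e-1|\le\tfrac1{40}\qquad\text{and}\qquad|R_e-1-c_e\operatorname{tr}(\rho^2)|\le3\Lambda^2(c_e^2+k).$$

**Theorem 4.2** (Small leakage). *Let $k<N$, and let $M\in\operatorname{End}(\mathcal H^{\otimes k})$ be orthogonal to $\mathcal S_k$. The projection of $M\otimes\sqrt\rho$ onto $\mathcal S_{k+1}$ has Frobenius norm at most $2\Lambda\|M\|_F$.*

### 4.1 A recursion for conditional expectations

For $B\in\operatorname{End}(\mathcal H^{\otimes k})$, define
$$\mathcal E_k(B)=\bigoplus_{\lambda\vdash k}\operatorname{tr}_{Q_\lambda}\big[(I\otimes u^\lambda)\Pi_\lambda B\Pi_\lambda(I\otimes u^\lambda)\big]\otimes I\in\mathcal A_k.$$
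This map is unital and completely positive, so it contracts the operator norm. For $A,A'\in\mathcal A_k$, it satisfies
$$\mathcal E_k(ABA')=A\,\mathcal E_k(B)A',\qquad\operatorname{tr}(\rho^{\otimes k}\mathcal E_k(B))=\operatorname{tr}(\rho^{\otimes k}B).\tag{2}$$

The positive central element $Z_k=\sum_\lambda(k!\,s_\lambda(\rho)/f^\lambda)\Pi_\lambda$ satisfies
$$\omega(Z_kA)=\operatorname{tr}(\rho^{\otimes k}A)\qquad(A\in\mathcal A_k).\tag{3}$$
Set $\mathsf R=Z_k^{-1}Z_{k+1}$. It commutes with $\mathcal A_k$ and acts as $R_e$ on the range of $\Pi_\lambda\Pi_\mu$. We write $K^{(i)}$ for a matrix $K$ acting on tensor factor $i$.

**Lemma 4.3** (Adding one copy). *For $k<N$, any $B\in\operatorname{End}(\mathcal H^{\otimes k})$, and any diagonal $K$,*
$$\mathsf R\,\mathcal E_{k+1}(B\otimes K)=\operatorname{tr}(\rho K)\,\mathcal E_k(B)+\sum_{i=1}^k\mathcal E_k\big(B(\rho K)^{(i)}\big)\,t_i.\tag{4}$$
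*In particular, $\|\mathsf R-I\|\le k\Lambda\le1/40$.*

*Proof.* By (2) and (3), the coefficient of $\sigma\in S_k$ in $Z_k\mathcal E_k(B)$ is $\operatorname{tr}(\rho^{\otimes k}\sigma^{-1}B)$.

Every element of $S_{k+1}$ is uniquely of the form $\sigma$ or $\sigma t_i$ with $\sigma\in S_k$. The coefficient of $\sigma$ in $Z_{k+1}\mathcal E_{k+1}(B\otimes K)$ is $\operatorname{tr}(\rho K)\operatorname{tr}(\rho^{\otimes k}\sigma^{-1}B)$. Since $\operatorname{tr}_{k+1}(t_iK^{(k+1)})=K^{(i)}$, the coefficient of $\sigma t_i$ is
$$\operatorname{tr}\big(\rho^{\otimes(k+1)}t_i\sigma^{-1}(B\otimes K)\big)=\operatorname{tr}\big(\rho^{\otimes k}\sigma^{-1}B(\rho K)^{(i)}\big).$$
Summing over permutations and multiplying by $Z_k^{-1}$ gives (4). Taking $B=I$ and $K=I$ gives the last claim. ∎

### 4.2 Transition probabilities

*Proof of Theorem 4.1.* The first inequality is part of Lemma 4.3.

For diagonal $K$, the element $\mathcal E_{k+1}(K^{(k+1)})$ commutes with $S_k$. It therefore acts as a scalar on $P_\lambda\subset P_\mu$ for each edge $e=(\lambda,\mu)$. This scalar is a positive unital functional of $K$, so it equals $\operatorname{tr}(\tau_eK)$ for a diagonal state $\tau_e$. The edge leaving $\emptyset$ has content $0$ and state $\rho$.

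Set $B=I$ in (4) and take the normalized trace over $P_\lambda\subset P_\mu$. The $k$ summands are conjugate under $S_k$, so they contribute equally. Evaluating the summand $i=k$ in Young's basis gives
$$R_e\tau_e=\rho+\rho\sum_{e'=(\nu,\lambda)}\frac{w_{e'}}{c_e-c_{e'}}\,\tau_{e'},\qquad\text{where }w_{e'}=\frac{kf^\nu}{f^\lambda}.$$
Here $\sum_{e'}w_{e'}=k$. The same computation for $\mathsf J_{k+1}$ gives $\sum_{e'}w_{e'}/(c_e-c_{e'})=c_e$. Therefore
$$R_e\tau_e=\rho+c_e\rho\tau_e+\rho\Delta_e,\qquad\text{where }\Delta_e=\sum_{e'=(\nu,\lambda)}w_{e'}\frac{\tau_{e'}-\tau_e}{c_e-c_{e'}}.\tag{5}$$

We next show that $\tau_e$ varies slowly with the content. Define
$$L=\max_{e,e'}\frac{\|\tau_e-\tau_{e'}\|_1}{\max\{1,|c_e-c_{e'}|\}},$$
where $e,e'$ range over all edges ending in diagrams with at most $N$ boxes. This maximum is finite. Consecutive edges have distinct integer contents, so $\|\Delta_e\|_1\le kL$.

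Take any two such edges, and put $m=\max\{1,|c_e-c_{e'}|\}$ and $X=R_e\tau_e-R_{e'}\tau_{e'}$. All contents have magnitude below $N$, so (5) gives
$$\|X\|_1\le\Lambda\big(|c_e-c_{e'}|+N\|\tau_e-\tau_{e'}\|_1+2NL\big)\le\Lambda m(1+3NL).$$
Also, $R_e(\tau_e-\tau_{e'})=X-\operatorname{tr}(X)\tau_{e'}$ has trace norm at most $2\|X\|_1$. Maximizing over the two edges yields
$$\tfrac{39}{40}L\le2\Lambda(1+3NL)=2\Lambda+\tfrac6{40}L.$$
Hence $L\le3\Lambda$.

Comparing with the edge leaving $\emptyset$ gives $\|\tau_e-\rho\|_1\le L\max\{1,|c_e|\}$. Taking the trace of (5), we conclude that
$$|R_e-1-c_e\operatorname{tr}(\rho^2)|\le\Lambda|c_e|\,\|\tau_e-\rho\|_1+\Lambda\|\Delta_e\|_1\le3\Lambda^2(c_e^2+k).\qquad∎$$

### 4.3 Weak correlations and leakage

**Lemma 4.4** (Distinct copies are weakly correlated). *For $k\le N$, distinct $i,j\le k$, and diagonal $H,K$ of norm at most $1$,*
$$\big\|\mathcal E_k(H^{(j)}K^{(i)})-\mathcal E_k(H^{(j)})\,\mathcal E_k(K^{(i)})\big\|\le5\Lambda.$$

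*Proof.* We use induction on $k$. The claim is vacuous for $k=1$. At level $k+1$, conjugating by a permutation lets us assume $i=k+1$ and $j\le k$.

Put $B=H^{(j)}$. Apply (4) to $B$ and to $I$. Since $\mathsf R$ commutes with $\mathcal E_k(B)$,
$$\mathsf R\big[\mathcal E_{k+1}(B\otimes K)-\mathcal E_k(B)\mathcal E_{k+1}(I\otimes K)\big]=\sum_{l\le k}\big[\mathcal E_k(B(\rho K)^{(l)})-\mathcal E_k(B)\mathcal E_k((\rho K)^{(l)})\big]t_l.$$
The term $l=j$ has norm at most $2\Lambda$. By induction, every other term has norm at most $5\Lambda^2$. The bracket on the left thus has norm at most $\frac{40}{39}(2\Lambda+5N\Lambda^2)\le\frac52\Lambda$.

The special case $K=I$ shows that $\|\mathcal E_{k+1}(B\otimes I)-\mathcal E_k(B)\|\le\frac52\Lambda$. The triangle inequality completes the induction. ∎

*Proof of Theorem 4.2.* Write $\|B\|_\rho=\|B\sqrt\rho^{\,\otimes k}\|_F$, and likewise on $k+1$ factors. Every $A\in\mathcal A_{k+1}$ can be written as $A=\sum_{i=0}^kA_it_i$, with $t_0=I$ and $A_i\in\mathcal A_k$.

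We have $Z_{k+1}\ge\frac{39}{40}Z_k$, and $t_it_j\notin S_k$ for $i\ne j$. Hence (3) gives
$$\|A\|_\rho^2=\omega(Z_{k+1}AA^\dagger)\ge\tfrac{39}{40}\,\omega(Z_kAA^\dagger)=\tfrac{39}{40}\sum_{i=0}^k\|A_i\|_\rho^2.\tag{6}$$

Put $Y_i=\rho^{(i)}-\mathcal E_k(\rho^{(i)})$ and $B=\sum_{i\ge1}A_iY_i$. Tracing out the last factor, and then using $M\perp\mathcal S_k$, we get
$$\big\langle A\sqrt\rho^{\,\otimes(k+1)},M\otimes\sqrt\rho\big\rangle=\Big\langle\Big(A_0+\sum_{i\ge1}A_i\rho^{(i)}\Big)\sqrt\rho^{\,\otimes k},M\Big\rangle=\big\langle B\sqrt\rho^{\,\otimes k},M\big\rangle.\tag{7}$$

By (2),
$$\mathcal E_k(Y_iY_j)=\mathcal E_k(\rho^{(i)}\rho^{(j)})-\mathcal E_k(\rho^{(i)})\mathcal E_k(\rho^{(j)}).$$
For $i=j$, this lies between $0$ and $\Lambda^2I$. For $i\ne j$, its norm is at most $5\Lambda^3$ by Lemma 4.4. All $A_i$ and $Y_i$ commute with $\rho^{\otimes k}$, so
$$\begin{aligned}\|B\|_\rho^2&=\sum_{i,j\ge1}\operatorname{tr}\big(\rho^{\otimes k}A_i\,\mathcal E_k(Y_iY_j)A_j^\dagger\big)\\&\le\sum_{i,j\ge1}\|\mathcal E_k(Y_iY_j)\|\,\|A_i\|_\rho\|A_j\|_\rho\le\Lambda^2(1+5k\Lambda)\sum_{i\ge1}\|A_i\|_\rho^2.\end{aligned}$$
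By (6), this is at most $4\Lambda^2\|A\|_\rho^2$. Thus (7) has magnitude at most $2\Lambda\|A\|_\rho\|M\|_F$ for every $A$, which proves the theorem. ∎

### 4.4 A slowly growing potential

For $\lambda\vdash k$, define
$$\phi(\lambda)=\Big(k^2+\sum_{\square\in\lambda}c(\square)^2\Big)^{1/2},$$
where $c(\square)$ is the content. For a function $x$ on the edges $e=(\lambda,\mu)$ leaving $\lambda$, write $\|x\|_\lambda=(\sum_ep_e|x_e|^2)^{1/2}$.

**Lemma 4.5** (Moments and increments). *For every $\lambda\vdash k$,*
$$\|c_e\|_\lambda=\sqrt k,\qquad\|c_e^2\|_\lambda\le\sqrt3\,\phi(\lambda),\qquad\|\phi(\mu)-\phi(\lambda)\|_\lambda\le1+\sqrt3/2.$$

*Proof.* We use Biane's moment formula [Bia98], which follows directly from the expression for $\omega$:
$$\sum_ep_ec_e^m=\omega(\Pi_\lambda\mathsf J_{k+1}^m)/\omega(\Pi_\lambda).$$
Only the terms of $\mathsf J_{k+1}^m$ lying in $S_k$ contribute. For $m=2$, these are the $k$ terms $t_a^2=I$.

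For $m=4$, a word $t_at_bt_{b'}t_{a'}$ lies in $S_k$ in exactly two cases.

- If $a=b$ and $b'=a'$, it is the identity. There are $k^2$ such words.
- If $a=a'\notin\{b,b'\}$, it equals $(a\ b)(a\ b')$. These words give the identity $k(k-1)$ times and each 3-cycle three times.

The sum of all 3-cycles in $S_k$ is $\sum_{i\le k}\mathsf J_i^2-\binom k2$. Consequently,
$$\sum_ep_ec_e^4=3\sum_{\square\in\lambda}c(\square)^2+\frac{k(k+1)}2\le3\phi(\lambda)^2.$$

For $k\ge1$, the last claim follows from
$$0\le\phi(\mu)-\phi(\lambda)=\frac{2k+1+c_e^2}{\phi(\mu)+\phi(\lambda)}\le1+\frac{c_e^2}{2\phi(\lambda)}.$$
For $k=0$, the increment is $1$. ∎

## 5 Lower bounds via a Schur–Weyl adversary

We first prove Theorem 1.4 and then derive Theorems 1.1–1.3. We may assume that $\rho_0$ and $\rho_1$ are diagonal. A subscript $b\in\{0,1\}$ marks the objects of Section 4 associated with $\rho_b$.

### 5.1 Hard oracles and the progress measure

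For $(U,W)\in G=\mathrm U(d)\times\mathrm U(d)$, regard the matrix
$$\psi_b(U,W)=U\sqrt{\rho_b}\,W$$
as a unit vector in $\mathcal H\otimes\mathcal H$. It purifies $U\rho_bU^\dagger$. Add one qubit to the purifying register, and set
$$v_b=|\bar0\rangle-|\psi_b\rangle|1\rangle,\qquad\mathcal O_b=I-v_bv_b^\dagger.$$
Since $\|v_b\|^2=2$, the operator $\mathcal O_b$ is a self-inverse unitary taking $|\bar0\rangle$ to $|\psi_b\rangle|1\rangle$. It is therefore a valid input oracle.

Let $\mathcal K=L^2(G)$, with Haar probability measure. Let $V_b:\mathcal K\to\mathcal K\otimes\mathcal H\otimes\mathcal H$ be multiplication by $\psi_b$. We omit identity tensor factors below.

**Lemma 5.1** (Adversary bound, cf. [HLŠ07, Bel15]). *Suppose an operator $\Gamma$ on $\mathcal K$ has norm at most $1$, fixes the constant function, and satisfies*
$$\|\Gamma V_0-V_1\Gamma\|\le\eta,\qquad\|\Gamma^\dagger V_1-V_0\Gamma^\dagger\|\le\eta.$$
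*Then determining $b$ requires at least $1/(50\eta)$ queries.*

*Proof.* Defer all measurements. The algorithm's state, as a function of $(U,W)$, is a unit vector $\Psi_b$ in $\mathcal K$ tensored with the workspace. Consider $w=\langle\Psi_1|\Gamma|\Psi_0\rangle$. Initially $w=1$, and input-independent gates preserve it.

Let $B_b$ be multiplication by $v_b$, so $\|B_b\|=\sqrt2$. Then
$$\Gamma\mathcal O_0-\mathcal O_1\Gamma=(B_1\Gamma-\Gamma B_0)B_0^\dagger+B_1(\Gamma^\dagger B_1-B_0\Gamma^\dagger)^\dagger.$$
The constant parts of $v_0$ and $v_1$ cancel in both parentheses, so this operator has norm at most $2\sqrt2\eta$. A query, controlled or not, changes $w$ by at most this amount.

The final measurement commutes with $\Gamma$. If its average acceptance probabilities are $x\le1/3$ and $y\ge2/3$, then
$$|w|\le\sqrt{xy}+\sqrt{(1-x)(1-y)}\le2\sqrt2/3.$$
The number of queries is thus at least $(1-2\sqrt2/3)/(2\sqrt2\eta)>1/(50\eta)$. ∎

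### 5.2 The adversary operator

For unitary representations $(\pi,Q)$ and $(\pi',Q')$ of $\mathrm U(d)$ and a linear map $M:Q'\to Q$, define the matrix-valued function
$$\Phi_M(U,W)=\pi(U)M\pi'(W).$$
By the Peter–Weyl theorem, $\mathcal K$ is the orthogonal sum, over pairs $(\kappa,\kappa')$, of the spaces spanned by the entries of $\Phi_M$ with $M:Q_{\kappa'}\to Q_\kappa$. Within each summand,
$$\big\langle(\Phi_M)_{ij},(\Phi_{M'})_{i'j'}\big\rangle=\mathbf 1\{i=i',\,j=j'\}\,\frac{\langle M,M'\rangle}{d_\kappa d_{\kappa'}}.\tag{8}$$

Let $g(\lambda)=\max\{0,1-\phi(\lambda)/N\}$, which vanishes when $|\lambda|\ge N$. Define $\Gamma$ entrywise by $\Gamma\Phi_M=\Phi_{\gamma(M)}$, where
$$\gamma(M)=\begin{cases}g(\lambda)\,\langle u_0^\lambda,M\rangle\,u_1^\lambda,&\text{if }\kappa=\kappa'=\lambda\text{ is a partition with }|\lambda|<N,\\0,&\text{otherwise.}\end{cases}$$
For reducible representations, the same identity holds with $\gamma$ applied to each block between irreducible summands.

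By (8), $\|\Gamma\|\le1$. Since $g(\emptyset)=1$, the operator fixes constants. Its adjoint is the same construction with $\rho_0$ and $\rho_1$ exchanged.

**Lemma 5.2** (Progress per query). *Under the hypotheses of Theorem 1.4, $\|\Gamma V_0-V_1\Gamma\|\le4/N$.*

*Proof.* Put $E=\Gamma V_0-V_1\Gamma$. Applying $V_b$ to the entries of $\Phi_M$ produces the entries of $\Phi_{M\otimes\sqrt{\rho_b}}$. Hence
$$\sum_{i,j}\|E(\Phi_M)_{ij}\|^2=\|D(M)\|_F^2,\qquad\text{where }D(M)=\gamma(M\otimes\sqrt{\rho_0})-\gamma(M)\otimes\sqrt{\rho_1}.$$

Let $(A,B)\in G$ act on scalar functions by $f\mapsto f(A^{-1}U,WB)$, and on $d\times d$ matrix-valued functions by $F\mapsto AF(A^{-1}U,WB)B^{-1}$. The operator $E$ intertwines these unitary actions. On the $(\kappa,\kappa')$ summand, $G$ acts irreducibly on the indices $(i,j)$, and different pairs give inequivalent representations.

By Schur's lemma, $E^\dagger E$ preserves each summand and acts only on $M$. It therefore suffices to prove $\|D(M)\|_F\le4/N$ for every $M:Q_{\kappa'}\to Q_\kappa$ with $\|M\|_F=1$.

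**Case 1: $\kappa$ or $\kappa'$ is not a partition.** Suppose that $\kappa$ is not a partition; the other case follows by exchanging left and right. Then $\gamma(M)=0$. The only partition that can occur in $Q_\kappa\otimes\mathcal H$ is $\mu=\kappa+\mathbf e_d$, with $\mu_d=0$. Moreover, $D(M)=0$ unless this partition occurs and has $|\mu|<N$.

Let $\Pi$ project onto this copy of $Q_\mu$. Schur's lemma gives $\operatorname{tr}_{\mathcal H}\Pi=(d_\mu/d_\kappa)I$, so
$$\|D(M)\|_F^2\le\|\Pi(M\otimes\sqrt{\rho_0})\|_F^2=\operatorname{tr}\big(\Pi(MM^\dagger\otimes\rho_0)\big)\le\Lambda\,d_\mu/d_\kappa.$$
By the dimension formula and $d\ge1/\Lambda=40N$,
$$\frac{d_\kappa}{d_\mu}=\prod_{i<d}\frac{\mu_i+d-i+1}{\mu_i+d-i}\ge\prod_{i=N+1}^{d-1}\frac{d-i+1}{d-i}=d-N\ge\frac1{2\Lambda}.$$
Thus $\|D(M)\|_F\le2\Lambda$.

From now on, both weights are partitions. If their sizes differ or are at least $N$, then $D(M)=0$. Assume that both have size $k<N$.

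**Case 2: $\kappa\ne\kappa'$, or $\kappa=\kappa'$ and $M\perp u_0^\kappa$.** Again $\gamma(M)=0$. Embed $Q_\kappa$ and $Q_{\kappa'}$ isometrically and equivariantly into $\mathcal H^{\otimes k}$. Then $M$ becomes an operator orthogonal to the space $\mathcal S_k$ of $\rho_0$.

On $\operatorname{End}(\mathcal H^{\otimes(k+1)})$, the map $\gamma$ is a contraction in Frobenius norm that vanishes on $\mathcal S_{k+1}^\perp$. Theorem 4.2 gives $\|D(M)\|_F\le2\Lambda$.

**Case 3: $\kappa=\kappa'=\lambda$ and $M=u_0^\lambda$.** Pieri's rule gives
$$u_b^\lambda\otimes\sqrt{\rho_b}=\bigoplus_{e=(\lambda,\mu)}\sqrt{p_eR_{b,e}}\;u_b^\mu.$$
It follows that
$$\|D(M)\|_F=\big\|g(\mu)\sqrt{R_{0,e}}-g(\lambda)\sqrt{R_{1,e}}\big\|_\lambda.$$
This vanishes if $\phi(\lambda)\ge N$, because $\phi$ increases along edges. Otherwise, Theorem 4.1 gives
$$\big|\sqrt{R_{0,e}}-\sqrt{R_{1,e}}\big|\le|R_{0,e}-R_{1,e}|\le N^{-3/2}|c_e|+6\Lambda^2(c_e^2+k).$$
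Using Lemma 4.5 and $k\le\phi(\lambda)<N$, we obtain
$$\begin{aligned}\|D(M)\|_F&\le\sqrt{\tfrac{41}{40}}\,\|g(\mu)-g(\lambda)\|_\lambda+\big\|\sqrt{R_{0,e}}-\sqrt{R_{1,e}}\big\|_\lambda\\&\le\frac2N+\frac1N+6(\sqrt3+1)\Lambda^2N\le\frac{3.1}N.\end{aligned}$$

Every remaining $M$ is an orthogonal combination of the operators in Cases 2 and 3. By linearity, $\|D(M)\|_F\le3.1/N+2\Lambda\le4/N$. ∎

*Proof of Theorem 1.4.* Apply Lemma 5.2 with the two states in each order. Lemma 5.1 with $\eta=4/N$ then gives the bound $N/200$. ∎

### 5.3 Query complexity for constant $q$

For an integer $m\ge20$, consider
$$\rho_0=\operatorname{diag}\big(\tfrac13,\tfrac13,\tfrac13,0\big)\otimes\frac{I_m}m,\qquad\rho_1=\operatorname{diag}\big(\tfrac12,\tfrac16,\tfrac16,\tfrac16\big)\otimes\frac{I_m}m.\tag{9}$$
Both states have purity $1/(3m)$ and norm at most $1/(2m)$. By Theorem 1.4 with $N=\lfloor m/20\rfloor$, distinguishing their spectra takes $\Omega(m)$ queries. On the other hand,
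$$\operatorname{tr}(\rho_0^q)=(3m)^{1-q},\qquad\operatorname{tr}(\rho_1^q)=\theta_q(3m)^{1-q},\qquad\theta_q=\frac{(3/2)^{q-1}+(1/2)^{q-1}}2.$$
Strict concavity gives $\theta_q<1$ for $1<q<2$, and strict convexity gives $\theta_q>1$ for $q>2$.

*Proof of Theorem 1.1.* The upper bounds were proved in Section 3.2.

For $1<q<2$, choose the largest $m$ with $(1-\theta_q)(3m)^{1-q}>2\epsilon$. An estimator distinguishes the spectra in (9), so it needs $\Omega(m)=\Omega(\epsilon^{-1/(q-1)})$ queries.

For $q\ge2$, we recall the standard $\Omega(1/\epsilon)$ argument. A rotation and a CNOT prepare $\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$. The trace $\cos^{2q}\vartheta+\sin^{2q}\vartheta$ has nonzero derivative at $\pi/6$. An estimator therefore distinguishes two oracles at distance $O(\epsilon)$, which takes $\Omega(1/\epsilon)$ queries by the hybrid argument [BBBV97]. ∎

*Proof of Theorem 1.3.* For $q\ne2$, use (9) with $m=\lfloor r/4\rfloor$. The two traces differ by the constant factor $\theta_q\ne1$, and the von Neumann entropies differ by $\frac12\ln\frac43$.

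For $q=2$, take states that are maximally mixed on $m$ and $2m$ dimensions, where $m=\lfloor r/2\rfloor$. Their purities are $1/m$ and $1/(2m)$, so Theorem 1.4 applies with $N=\lfloor m^{2/3}/40\rfloor$. The upper bound is Theorem 3.4. ∎

### 5.4 Query complexity for $q$ near $1$

*Proof of Theorem 1.2.* **Upper bound.** Run Algorithm 1 with error $\delta\epsilon$. By Theorem 3.2, it uses $O((2/(\delta\epsilon))^{1/\delta})=2^{O(\delta^{-1}\log\delta^{-1})}$ queries.

For the bound $2^{O(n)}$, let $F(x)=(x-x^q)/(q-1)$. This function is concave, vanishes at $0$ and $1$, and is at most $-x\ln x$. Hence
$$|F(x+t)-F(x)|\le\max\{F(t),F(1-t)\}\le\sqrt t.$$
It therefore suffices to learn every eigenvalue to within $(\epsilon2^{-n})^2$. Tomography does this with $2^{O(n)}$ copies [OW16].

**Lower bound.** Let $m=\lfloor2^{(h-1)/2}\rfloor$, and choose the following states.

- The state $\rho_0$ has $4m$ eigenvalues equal to $1/(4m)$.
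- The state $\rho_1$ has $m$ eigenvalues equal to $1/(2m)$ and $m^2$ eigenvalues equal to $1/(2m^2)$.

Both fit in $n$ qubits, since $2m^2\le2^n$. Their norms are at most $1/(2m)$ and their purities differ by $1/(4m^2)$. Theorem 1.4 with $N=\lfloor m/20\rfloor$ shows that distinguishing them takes $2^{\Omega(h)}$ queries.

It remains to check the entropy gap. Put $x=m^{-\delta}$, so that $x\ge\sqrt\delta$. Since $2^{1-\delta}\ge2-2\delta$,
$$\mathrm S_q(\rho_1)-\mathrm S_q(\rho_0)=\frac{x(2^{1-\delta}-1-x)}{2^{1+\delta}\delta}\ge2^{-1-\delta}\Big(\frac{x(1-x)}\delta-2\Big).$$
If $x\le1/2$, then $x(1-x)/\delta\ge1/(2\sqrt\delta)$. If $x>1/2$, then $1-x\ge x\ln(1/x)$ gives $x(1-x)/\delta\ge(\ln m)/4$. Both lower bounds tend to infinity with $h$. The gap therefore exceeds $2\epsilon$ for sufficiently large $h$.

Finally, $h=O(\log n)$ holds exactly when $\delta=\Omega(\log\log n/\log n)$.

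**Containment in $\mathsf{BQP}$.** Suppose $\Omega(\log\log n/\log n)\le\delta\le1$. Run Algorithm 1 on each input state with error $\delta/4000$, repeating a constant number of times to reduce the failure probability. Since $C_\delta=1$, we have $J=O(\log n)$. All degrees and query counts are then polynomial in $n$.

The coefficient $a_0$ is the integral of a bounded monotone function, so it can be computed to inverse-polynomial accuracy in polynomial time. The other coefficients follow from (1), whose multipliers have magnitude below $1$. Lemma 2.2 now gives a uniform polynomial-size circuit that estimates the entropy difference to error below $0.001$. ∎
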